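\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\GE}{\operatorname{GE}}

\begin{document}
\title{A Bakry--\'Emery theorem for nonlocal diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

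\begin{abstract}
Let $L=\Delta-\nabla V\cdot\nabla$ act on $\R^n$, or on a complete Riemannian manifold of diameter $D\le\infty$. Assume that $e^{-V}$ is a probability density and that $\Ric+\operatorname{Hess}V\ge K\ge0$. For $0<\alpha<1$, consider the nonlocal Wasserstein metric built from the jump kernel of $(-L)^\alpha$. We prove that the relative entropy is $\kappa$-convex along its geodesics, with
\[
\kappa=c\,(1-\alpha)\max\{K,D^{-2}\}^{\alpha}
\]
and $c>0$ a universal constant. The equation $\partial_t\rho=-(-L)^\alpha\rho$ is the gradient flow of the entropy in the sense of the evolution variational inequality with this $\kappa$. The theorem extends to arbitrary pure-jump subordinators. Conversely, the inequality with $\kappa=0$ for all $\alpha$ forces $\Ric+\operatorname{Hess}V\ge0$.

With no curvature hypothesis, we obtain the evolution variational inequality for some $\kappa\in\R$ in two cases: fractional powers on any closed weighted manifold, and all smooth stable-like kernels on the torus. These results answer Erbar's questions on non-homogeneous kernels and on strict convexity of the entropy.
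\end{abstract}

\maketitle
\tableofcontents

For a symmetric jump kernel $\eta$ and a probability measure $\pi$, the equation
\begin{equation}
\partial_t\rho_t(x)=\int_X\big(\rho_t(y)-\rho_t(x)\big)\eta(x,y)\,d\pi(y)\tag{$\dagger$}
\end{equation}
is formally the gradient flow of the relative entropy $\Ent=\Ent(\cdot\mid\pi)$ in Erbar's nonlocal Wasserstein metric $\W$ \cite{Er}. Warren \cite{War} justified this, in the sense of curves of maximal slope, for a class of singular kernels. In the local theory, most quantitative uses of the gradient flow structure rest on a further fact: the entropy relative to a uniformly log-concave measure is uniformly convex along Wasserstein geodesics \cite{Mc,AGS}. This is the transport form of the Bakry--\'Emery criterion \cite{BE}. Our main result, Theorem \ref{thm:main}, is its nonlocal counterpart, with a constant that does not depend on the dimension.

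Section \ref{sec:intro} explains the idea and reviews earlier work. Section \ref{sec:prelim} fixes the setting and reduces convexity to a gradient estimate (Proposition \ref{prop:evi}). Section \ref{sec:mono} proves a monotonicity formula (Proposition \ref{prop:mono}), from which Section \ref{sec:main} derives the main theorem. The converse (Theorem \ref{thm:converse}) is in Section \ref{sec:converse}. Section \ref{sec:compact} treats compact spaces without curvature assumptions (Theorem \ref{thm:compact}), including the nonlocal Fokker--Planck equation of \cite{War} with a smooth potential. The appendices contain the proofs concerning the metric $\W$.

\section{Introduction}\label{sec:intro}

\subsection{Formal derivation of the curvature bound}

This subsection is heuristic and is not used later. Write $\bn f(x,y)=f(y)-f(x)$, and let $\hat\rho(x,y)$ be the logarithmic mean of $\rho(x)$ and $\rho(y)$. In the formal Riemannian structure behind $\W$, a cotangent vector $f$ at $\rho\pi$ has squared length
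\[
A(\rho,f)=\frac12\iint(\bn f)^2\,\hat\rho\,\eta\,d\pi\,d\pi .
\]
A function is $\kappa$-convex when its gradient flow shrinks lengths by the factor $e^{-\kappa t}$. The flow $Q_t$ of $(\dagger)$ is linear and symmetric, so this condition reads
\begin{equation}\label{eq:GE}
A(\rho,Q_tf)\le e^{-2\kappa t}A(Q_t\rho,f).
\end{equation}

For a L\'evy process, $Q_t$ is an average of translations, and each translation preserves the jump measure. Then \eqref{eq:GE} with $\kappa=0$ is Jensen's inequality. A general potential $V$ leaves no such symmetries, and we replace them by a random motion of \emph{pairs} of points.

The jump kernel of $(-L)^\alpha$ is a mixture of the heat kernels $p_s$ of $L$, and $Q_t$ is a mixture of the operators $e^{\tau L}$. We therefore look for a diffusion on $X\times X$ that is reversible for $p_s(x,y)\,d\pi\,d\pi$ and whose two coordinates are $L$-diffusions. Let $M_s(x,y)$ be the heat kernel on $1$-forms divided by $p_s(x,y)$, and consider the energy
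\[
\iint\Big(|\nabla_x\Psi|^2+2\langle\nabla_x\Psi,M_s\nabla_y\Psi\rangle+|\nabla_y\Psi|^2\Big)p_s\,d\pi\,d\pi .
\]
The weight $p_s$ produces a drift, and so does the mixed term. The two drifts cancel, because the heat flow commutes with the exterior derivative. Moreover $|M_s|\le e^{-Ks}$, so the energy is nonnegative when $K\ge0$. This yields \eqref{eq:GE} with $\kappa=0$.

A positive $\kappa$ requires a second idea, specific to the logarithmic mean. Indeed, for the arithmetic mean the conclusion is false even when $\pi$ is Gaussian (Example \ref{ex:OU}). The difficulty lies in the pairs for which $\ell=\log(\rho(x)/\rho(y))$ is large. For these pairs $\hat\rho\approx\rho(x)/\ell$, and one must show that, on average, the heat flow reduces $\ell$ by a fixed factor. We detect this reduction by letting a power $\rho^q$ evolve alongside $\rho$, as in the theory of hypercontractivity, and comparing the two solutions through a Harnack inequality.

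\subsection{Motivation and related work}

\subsubsection*{Gradient flow structures for jump processes}
Erbar \cite{Er} proved the evolution variational inequality (EVI) with $\kappa=0$ for a class of translation-invariant kernels on $\R^n$. His introduction raises two problems: to extend the result to non-homogeneous kernels, and to find kernels for which the entropy is strictly geodesically convex. Later work on general kernels, by Peletier, Rossi, Savar\'e and Tse \cite{PRST}, Warren \cite{War}, and Hoeksema, Rossi and Tse \cite{HRT}, uses the weaker energy-dissipation formulation, which gives neither convexity nor contraction.

Warren's paper is our starting point. It asks which nonlocal equation should play the role of the Fokker--Planck equation in transport geometry. Theorems \ref{thm:main} and \ref{thm:converse} show that $\partial_t\rho=-(-L)^\alpha\rho$ inherits the convexity theory of the local equation, together with a characterization of nonnegative curvature in the manner of von Renesse and Sturm \cite{RS}. Warren's own equation on the torus has a different kernel. For it, Theorem \ref{thm:compact} gives the EVI, with no claim about the sign of $\kappa$.

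\subsubsection*{Entropic curvature in other settings}
For finite Markov chains, convexity of the entropy was introduced by Erbar and Maas \cite{EM} and Mielke \cite{Mi}. It is equivalent to \eqref{eq:GE} by \cite{EF}, and Wirth \cite{Wi} derives the EVI from such gradient estimates in an abstract framework. Bounds have been obtained by perturbation \cite{FM}, coupling \cite{Pe} and intertwining \cite{MWZ}. Our argument for $\kappa=0$ can be read as the construction of an intertwining.

Positive curvature is also known for birth-and-death dynamics of point processes \cite{DHS,EHS}. A covariant calculus for $\W$ is developed in \cite{CDH}, and \cite{Fo} studies the $\Gamma_2$-curvature, a different notion, of the fractional Laplacian on the torus. We know of no earlier convexity theorem for the entropy under singular non-homogeneous kernels on $\R^n$ or on a manifold.

\subsubsection*{Sources of the method}
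Mossel and Neeman \cite{MN} proved Gaussian noise stability by evolving two functions inside an integral against the heat kernel, and Ledoux \cite{Le} developed this method for log-concave measures. Our monotonicity formula is of that type. Its additional feature is a factor that evolves backwards in time, whose cross terms cancel because of the symmetry of $M_s$. The passage from \eqref{eq:GE} to the EVI adapts the method of Daneri and Savar\'e \cite{DS}, as do \cite{Er,Wi}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a complete connected Riemannian manifold without boundary, of dimension $n$, with distance $d$ and diameter $D\in(0,\infty]$. The potential $V$ is smooth and $\pi=e^{-V}\mathrm{vol}$ is a probability measure. We identify a density $\rho$ with the measure $\rho\pi$, and give $\mathcal P(X)$ the narrow topology. The bounded Lipschitz functions are denoted by $\Lip_b$.

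\subsection{Diffusion and jump kernels}
Let $L=\Delta-\nabla V\cdot\nabla$ and $\Ric_V=\Ric+\operatorname{Hess}V$. The semigroup $P_t=e^{tL}$ is conservative and has a smooth positive symmetric kernel $p_t$ with respect to $\pi$. Put $dJ_s=p_s(x,y)\,d\pi(x)\,d\pi(y)$.

\begin{fact}\label{fact}
Suppose that $\Ric_V\ge K$, where $K\in\R$.
\begin{enumerate}
\item \textup{(\cite{HSU,Ba})} There is a smooth field of linear maps $M_s(x,y):T_yX\to T_xX$, of operator norm at most $e^{-Ks}$, such that $M_s(y,x)=M_s(x,y)^*$ and
\[
\nabla P_sf(x)=\int M_s(x,y)\nabla f(y)\,p_s(x,y)\,d\pi(y),\qquad f\in C^1_b .
\]
Here $p_sM_s$ is the kernel of the weighted Hodge heat semigroup on $1$-forms.
\item \textup{(\cite{Wan}, \cite[\S\S4.7, 5.5, 5.6]{BGL})} Let $K\ge0$. For bounded $f$, bounded $g>0$ and $0<p<1$,
\begin{gather}
2t\,|\nabla P_tf|^2\le P_t(f^2)-(P_tf)^2,\label{eq:revP}\\
t\,|\nabla P_tg|^2/P_tg\le P_t(g\log g)-P_tg\log P_tg,\label{eq:revLS}\\
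\big(P_t(g^p)(x)\big)^{1/p}\le P_tg(y)\,\exp\frac{d(x,y)^2}{4(1-p)t}.\label{eq:harnack}
\end{gather}
\item \textup{(\cite[\S4.7]{BGL})} If $K=1$, then $P_t(f^2)-(P_tf)^2\le(1-e^{-2t})P_t|\nabla f|^2$ for $f\in C_b^1$.
\end{enumerate}
\end{fact}

\begin{defn}[Jump kernels]\label{def:kernels}
A kernel is \emph{subordinated} if $\eta=\int_0^\infty p_s\,\nu(ds)$ for a nonzero measure $\nu$ with $\int(1\wedge s)\,\nu(ds)<\infty$. It is \emph{fractional} if moreover
\[
\nu(ds)=\frac{\alpha}{\Gamma(1-\alpha)}\,s^{-1-\alpha}\,ds,\qquad0<\alpha<1 .
\]
A kernel on $X=\T^n$ is \emph{stable-like} if
\[
\eta(x,y)=\mathsf a(x,y)\sum_{j\in\mathbb Z^n}|y-x+j|^{-n-\beta},\qquad0<\beta<2,
\]
where $\mathsf a$ is smooth, symmetric and positive.
\end{defn}

All our kernels are of these types. We put $dJ=\eta\,d\pi\,d\pi$, and write $Q_t=e^{tG}$ for the symmetric Markov semigroup with Dirichlet form $\mathcal E(f,g)=\frac12\iint\bn f\,\bn g\,dJ$. It solves $(\dagger)$.

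For a subordinated kernel, $Q_t=\int P_\tau\,m_t(d\tau)$, where $m_t$ is the law at time $t$ of the driftless subordinator with L\'evy measure $\nu$. By Phillips' theorem, $G=\int(P_s-1)\,\nu(ds)$ on the domain of $L$ in $L^1$ or $L^2$ \cite{SSV}. In the fractional case $G=-(-L)^\alpha$.

For a stable-like kernel, $G$ is an elliptic pseudodifferential operator of order $\beta$, and $\inf\eta>0$. Hence $Q_t$ has a smooth, strictly positive kernel for $t>0$. The same is true of a fractional kernel on a compact manifold.

\subsection{The nonlocal Wasserstein metric}
Let $\theta(r,r')=\int_0^1r^{1-b}(r')^b\,db$ be the logarithmic mean. For a measure $\mu$ with absolutely continuous part $\rho\pi$, set $\hat\rho(x,y)=\theta(\rho(x),\rho(y))$ and
\[
\langle v,v'\rangle_\mu=\frac12\iint vv'\hat\rho\,dJ,\qquad A(\mu,f)=\|\bn f\|_\mu^2 .
\]
Define $A_s$ in the same way with $J_s$ in place of $J$. For subordinated kernels, $A=\int A_s\,\nu(ds)$. The entropy and the nonlocal Fisher information are
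\[
\Ent(\mu)=\int\rho\log\rho\,d\pi,\qquad\I(\mu)=\frac12\iint\frac{(\bn\rho)^2}{\hat\rho}\,dJ,
\]
with $0/0=0$. Both are $+\infty$ if $\mu\not\ll\pi$.

The map $\rho\mapsto A(\rho,f)$ is increasing, concave and $1$-homogeneous, while $A(\rho,\cdot)^{1/2}$ is a seminorm. Hence, for Markov operators $R_\tau$ and an average $S=\int R_\tau\,m(d\tau)$, the inequalities of Minkowski, Cauchy--Schwarz and Jensen give
\begin{equation}\label{eq:avg}
A(\rho,R_\tau f)\le c(\tau)A(R_\tau\rho,f)\ \ \forall\tau\quad\Longrightarrow\quad A(\rho,Sf)\le\Big(\int c\,dm\Big)A(S\rho,f).
\end{equation}

\begin{defn}[Nonlocal Wasserstein metric]
A \emph{velocity} of a narrowly continuous curve $(\mu_r)_{r\in[0,1]}$ in $\mathcal P(X)$ is a Borel function $v_r(x,y)$ of finite \emph{action} $\int_0^1\|v_r\|_{\mu_r}^2dr$ such that
\begin{equation}\label{eq:CE}
\int f\,d(\mu_{r_1}-\mu_{r_0})=\int_{r_0}^{r_1}\langle v_r,\bn f\rangle_{\mu_r}dr\qquad(r_0<r_1,\ f\in C_c^\infty).
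\end{equation}
The infimum of the action over curves from $\sigma$ to $\mu$ is $\W^2(\sigma,\mu)$.
\end{defn}

This is the metric of \cite{Er,War}, whose flux is $v\hat\rho J$. Singular parts carry no flux because $\theta(r,0)=0$. Our kernels need not satisfy the uniform moment bounds assumed in those papers, so Appendix \ref{app:metric} proves the following lemma. It uses no curvature assumption.

\begin{lem}\label{lem:metric}
\begin{enumerate}
\item For $f\in\Lip_b$, the function $A(\cdot,f)$ is bounded and upper semicontinuous on $\mathcal P(X)$. Moreover $A_s(\mu,f)\le\min\{10s\Lip(f)^2,2\|f\|_\infty^2\}$.
\item Equation \eqref{eq:CE} extends to $f\in\Lip_b$. A narrowly continuous curve has a velocity of action at most $a^2$ if and only if
\[
\Big|\sum_i\int g_i\,d(\mu_{r_i}-\mu_{r_{i-1}})\Big|^2\le a^2\sum_i\int_{r_{i-1}}^{r_i}A(\mu_r,g_i)\,dr
\]
for all partitions $(r_i)$ of $[0,1]$ and all $g_i\in\Lip_b$.
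\item $\W$ is a complete extended distance. It is jointly narrowly lower semicontinuous and dominates a multiple of the bounded-Lipschitz distance. Measures at finite distance are joined by a geodesic whose velocity has constant norm, equal to that distance.
\end{enumerate}
\end{lem}

\subsection{Gradient estimates and the evolution variational inequality}

\begin{defn}
For $\kappa\in\R$, the kernel $\eta$ satisfies $\GE(\kappa)$ if \eqref{eq:GE} holds for all $t>0$, all $\rho\in L^1_+(\pi)$ and all bounded Borel $f$.
\end{defn}

\begin{prop}\label{prop:evi}
Suppose either that $\eta$ is subordinated and $\Ric_V\ge0$, or that $X$ is compact and $\eta$ is fractional or stable-like. Assume $\GE(\kappa)$. Let $\mu,\sigma\in\mathcal P(X)$ satisfy $\W(\mu,\sigma)<\infty$ and $\Ent(\sigma)<\infty$.
\begin{enumerate}
\item \textup{(EVI)} For all $t>0$,
\[
\frac12\frac{d^+}{dt}\W^2(Q_t\mu,\sigma)+\frac\kappa2\W^2(Q_t\mu,\sigma)\le\Ent(\sigma)-\Ent(Q_t\mu).
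\]
Moreover $\W(Q_t\sigma,\sigma)\to0$ as $t\to0$.
\item \textup{(Convexity)} Along every geodesic $(\mu_r)$ from $\sigma$ to $\mu$,
\[
\Ent(\mu_r)\le(1-r)\Ent(\sigma)+r\Ent(\mu)-\frac\kappa2r(1-r)\W^2(\sigma,\mu).
\]
\item \textup{(Contraction)} $\W(Q_t\mu,Q_t\sigma)\le e^{-\kappa t}\W(\mu,\sigma)$.
\item \textup{(HWI)} If $\I(\mu)<\infty$, then $\Ent(\mu)\le\Ent(\sigma)+\W(\mu,\sigma)\sqrt{\I(\mu)}-\frac\kappa2\W^2(\mu,\sigma)$.
\end{enumerate}
\end{prop}

The proof is given in Appendix \ref{app:evi}.

\begin{rem*}
By \cite{MS}, an EVI flow is the limit of the minimizing movement (JKO) scheme. By (4), the metric slope of $\Ent$ is at most $\sqrt{\I}$. So if $\kappa\ge0$ and $\Ent(\mu),\I(\mu)<\infty$, the error estimate of \cite{MS} shows that $N$ steps of size $t/N$, started from $\mu$, end within distance $t\sqrt{\I(\mu)/N}$ of $Q_t\mu$.
\end{rem*}

\section{A monotonicity formula}\label{sec:mono}

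In this section $\Ric_V\ge K$ with $K\in\R$. Let $\D$ be the class of smooth $f$ for which $f$, $\nabla f$ and $Lf$ are bounded. It is stable under $P_t$ and under composition with smooth functions. For functions on $X\times X$, write $|\nabla\Psi|^2=|\nabla_x\Psi|^2+|\nabla_y\Psi|^2$ and
\[
\Gamma_s(\Psi)=|\nabla\Psi|^2+2\langle\nabla_x\Psi,M_s\nabla_y\Psi\rangle\ \ge\ (1-e^{-Ks})|\nabla\Psi|^2 .
\]
We denote the associated symmetric bilinear form by $\Gamma_s(\cdot,\cdot)$. It obeys the chain rule in each argument.

\begin{lem}\label{lem:ibp}
Let $\Psi\in C^1_b(X\times X)$ and $k\in\D$. Regard $k$ and $Lk$ either both as functions of $x$ or both as functions of $y$. Then
\[
\iint\Psi\,Lk\,dJ_s=-\iint\Gamma_s(\Psi,k)\,dJ_s .
\]
\end{lem}

\begin{proof}
The function $(x,z)\mapsto P_s[\Psi(x,\cdot)](z)$ has continuous partial derivatives, by Fact \ref{fact}(1) and Scheff\'e's lemma. Its restriction $\psi$ to the diagonal therefore has the bounded gradient
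\[
\nabla\psi(x)=\int\big(\nabla_x\Psi+M_s\nabla_y\Psi\big)p_s(x,y)\,d\pi(y).
\]
For $k=k(x)$, the claim is the identity $\int\psi Lk\,d\pi=-\int\langle\nabla\psi,\nabla k\rangle\,d\pi$. For $k=k(y)$, exchange the variables and use $M_s(y,x)=M_s(x,y)^*$.
\end{proof}

\begin{prop}[Monotonicity formula]\label{prop:mono}
Let $s,t>0$ and $a,b\in(0,1)$. Let $f,g,h\in\D$ with $\inf g>0$ and $\inf h>0$. For $r\in[0,t]$ put
\[
F=\bn P_{t-r}f,\qquad\Theta=P_rg(x)^a\,P_rh(y)^b,\qquad\xi=\nabla\log P_rg(x),\qquad\zeta=\nabla\log P_rh(y).
\]
Then
\[
\frac d{dr}\iint F^2\Theta\,dJ_s=\iint\Theta\Big[2\Gamma_s(F)+F^2\big(a(1-a)|\xi|^2-2ab\langle\xi,M_s\zeta\rangle+b(1-b)|\zeta|^2\big)\Big]dJ_s .
\]
In particular, $\iint F^2\Theta\,dJ_s$ is nondecreasing in $r$ if $K\ge0$ and $(1-a)(1-b)\ge e^{-2Ks}ab$.
\end{prop}

\begin{proof}
Write $k_1=P_rg(x)$ and $k_2=P_rh(y)$. Let $\Theta_i$ and $\Theta_{ij}$ be the partial derivatives of $\Theta$ in these variables. All the functions involved are bounded, so we may differentiate under the integral. Applying Lemma \ref{lem:ibp} to each of the four resulting terms gives
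\[
\frac d{dr}\iint F^2\Theta\,dJ_s=\iint\Big[2\Gamma_s(F\Theta,F)-\sum_i\Gamma_s(F^2\Theta_i,k_i)\Big]dJ_s .
\]
By the chain rule,
\begin{align*}
2\Gamma_s(F\Theta,F)&=2F\,\Gamma_s(F,\Theta)+2\Theta\,\Gamma_s(F),\\
\sum_i\Gamma_s(F^2\Theta_i,k_i)&=2F\,\Gamma_s(F,\Theta)+F^2\sum_{i,j}\Theta_{ij}\Gamma_s(k_i,k_j).
\end{align*}
The terms $2F\,\Gamma_s(F,\Theta)$ cancel, and computing $\Theta_{ij}$ gives the formula. The last claim follows from $|M_s|\le e^{-Ks}$.
\end{proof}

The following notation is used in Sections \ref{sec:main} and \ref{sec:compact}. Given $f,\rho\in\D$ with $\inf\rho>0$, keep $F=\bn P_{t-r}f$ and put
\begin{gather*}
\rho_r=P_r\rho,\qquad u=\log\rho_r,\qquad\ell=u(x)-u(y),\qquad w=\int_0^1b(1-b)\rho_r(x)^{1-b}\rho_r(y)^b\,db,\\
\Lambda_s(r)=\iint F^2\hat\rho_r\,dJ_s=2A_s(P_r\rho,P_{t-r}f),\qquad E_s(r)=\iint\big(2\hat\rho_r|\nabla F|^2+wF^2|\nabla\ell|^2\big)dJ_s .
\end{gather*}
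Take $g=h=\rho$ and $a=1-b$ in Proposition \ref{prop:mono}, and integrate over $b$. This gives
\begin{equation}\label{eq:diss}
\Lambda_s'=\iint\big(2\hat\rho_r\Gamma_s(F)+wF^2\Gamma_s(\ell)\big)dJ_s\ \ge\ (1-e^{-Ks})E_s .
\end{equation}

\begin{cor}\label{cor:zero}
If $\Ric_V\ge0$, then $A_s(\rho,P_tf)\le A_s(P_t\rho,f)$ for all $s,t>0$, all $\rho\in L^1_+$ and all bounded Borel $f$.
\end{cor}

\begin{proof}
For $f,\rho\in\D$ with $\inf\rho>0$, this is $\Lambda_s(0)\le\Lambda_s(t)$. Since $J_s$ has marginals $\pi$ and $\theta$ is at most the arithmetic mean, $A_s$ is continuous under $L^1$ convergence of $\rho$ together with bounded a.e.\ convergence of $f$. The general case follows by approximation.
\end{proof}

\section{Strict convexity of the entropy}\label{sec:main}

\begin{thm}[Nonlocal Bakry--\'Emery theorem]\label{thm:main}
There is a universal constant $C_0\ge1$ with the following property. Suppose that $\Ric_V\ge K\ge0$, and put $t_0=C_0\min\{K^{-1},D^2\}\in(0,\infty]$. Then every subordinated kernel satisfies $\GE(\kappa)$, and hence all the conclusions of Proposition \ref{prop:evi}, with
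\[
\kappa=\tfrac14\,\nu\big([t_0,\infty)\big).
\]
In particular, for $G=-(-L)^\alpha$ these conclusions hold with
\[
\kappa=\frac{1-\alpha}{4C_0}\max\{K,D^{-2}\}^\alpha .
\]
\end{thm}

The theorem rests on the next proposition. The essential point is that the time $t_0$ does not depend on the scale $s$.

\begin{prop}\label{prop:half}
In the setting of Theorem \ref{thm:main}, $C_0$ can be chosen so that
\[
A_s(\rho,P_tf)\le\tfrac12A_s(P_t\rho,f)
\]
for all $s>0$, all $t\ge t_0$, all $\rho\in L^1_+$ and all bounded Borel $f$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Integrate Corollary \ref{cor:zero} and Proposition \ref{prop:half} against $\nu(ds)$. This gives the hypothesis of \eqref{eq:avg} for $R_\tau=P_\tau$, with $c=1-\frac121_{[t_0,\infty)}$. By time $t$, the subordinator has made a jump of size at least $t_0$ with probability $1-e^{-4\kappa t}$. Hence $m_t([t_0,\infty))\ge1-e^{-4\kappa t}$, and
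\[
A(\rho,Q_tf)\le\tfrac12(1+e^{-4\kappa t})A(Q_t\rho,f).
\]
Apply this $N$ times with $t/N$ in place of $t$, and let $N\to\infty$, to get $\GE(\kappa)$. In the fractional case, $\nu([t_0,\infty))=t_0^{-\alpha}/\Gamma(1-\alpha)\ge(1-\alpha)t_0^{-\alpha}$.
\end{proof}

\begin{rem*}
Taking $\rho=1$ in \eqref{eq:GE} shows that $\kappa\le\lambda_1^\alpha$ in the fractional case, where $\lambda_1$ is the spectral gap of $L$. For a Gaussian measure $\lambda_1=K$, and for a circle $\lambda_1$ is a constant multiple of $D^{-2}$. So the dependence on $K$ and $D$ is optimal. We make no claim about the optimality of the factor $1-\alpha$.
\end{rem*}

To prove Proposition \ref{prop:half}, we need two inequalities for $J_s$ whose constants vanish linearly as $s\to0$.

\begin{lem}\label{lem:two}
Suppose that $\Ric_V\ge1$. Let $\gamma=1-e^{-s}$ and $\varphi\in C^1_b(X\times X)$.
\begin{enumerate}
\item If $\varphi(y,x)=-\varphi(x,y)$, then $\iint\varphi^2dJ_s\le2\gamma\iint|\nabla\varphi|^2dJ_s$.
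\item If $\tilde u,u\in C_b(X)$ satisfy $\tilde u(x)-u(y)\le d(x,y)^2/(2\gamma)$ for all $x,y$, then
\[
\iint\big(\tilde u(x)-u(y)\big)\varphi^2\,dJ_s\le8\gamma\iint|\nabla\varphi|^2dJ_s .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Norms are taken in $L^2(J_s)$ or $L^2(\pi)$.

(1) Let $e(x)=P_s[\varphi(x,\cdot)](x)$. Antisymmetry gives $2\|e\|^2=-\iint\varphi\,\bn e\,dJ_s$. Since $P_s$ is positive semidefinite, $\|\bn e\|^2\le2\|e\|^2$. Hence $\|e\|^2\le\frac12\|\varphi\|^2$. Fact \ref{fact}(3), applied in the variable $y$, now gives
\[
\tfrac12\|\varphi\|^2\le\|\varphi\|^2-\|e\|^2\le2\gamma\|\nabla_y\varphi\|^2=\gamma\|\nabla\varphi\|^2 .
\]

(2) Normalize $\|\varphi\|=1$. For $0\le\tau\le s$, put $\Psi_\tau=(P_\tau\otimes P_{s-\tau})\varphi^2$ and $k_\tau(z)=\Psi_\tau(z,z)$. By the Chapman--Kolmogorov equation, each $k_\tau$ is a probability density. The endpoints $k_0$ and $k_s$ are the two marginals of $\varphi^2J_s$. Since $\partial_\tau\Psi_\tau=(L_x-L_y)\Psi_\tau$, we have
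\[
\partial_\tau k_\tau=e^V\operatorname{div}(e^{-V}j_\tau),\qquad j_\tau(z)=(\nabla_x\Psi_\tau-\nabla_y\Psi_\tau)(z,z);
\]
the mixed second derivatives cancel in the divergence. By Fact \ref{fact}(1) and Cauchy--Schwarz,
\[
|j_\tau(z)|^2\le4\big(e^{-\tau}+e^{-(s-\tau)}\big)^2\,k_\tau(z)\,\big[(P_\tau\otimes P_{s-\tau})|\nabla\varphi|^2\big](z,z).
\]
The last factor has $\pi$-integral $\|\nabla\varphi\|^2$. The Benamou--Brenier inequality for the ordinary Wasserstein distance therefore gives
\[
W_2(k_0,k_s)\le\int_0^s\Big(\int\frac{|j_\tau|^2}{k_\tau}\,d\pi\Big)^{1/2}d\tau\le4\gamma\|\nabla\varphi\| .
\]
The left side of (2) equals $\int\tilde uk_0\,d\pi-\int uk_s\,d\pi$, which is at most $W_2^2(k_0,k_s)/(2\gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:half}]
In this proof $\lesssim$ and $\asymp$ hide only universal constants. Steps 1--4 treat $K>0$, and Step 5 treats $D<\infty$.

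Let $K>0$, and rescale the metric so that $K=1$. It suffices to find a universal $c>0$ with
\begin{equation}\label{eq:goal}
A_s(\rho,P_2f)\le(1-c)A_s(P_2\rho,f),
\end{equation}
because this estimate can be iterated and combined with Corollary \ref{cor:zero}. By the approximation used there, we may assume $f,\rho\in\D$ and $\inf\rho>0$. Use the notation of Section \ref{sec:mono} with $t=2$. Fix $s>0$ and $r\in[1,2]$, and write $\gamma=1-e^{-s}$, $\Lambda=\Lambda_s$ and $E=E_s(r)$. All double integrals in Steps 1--4 are against $J_s$. By \eqref{eq:diss}, $\gamma E\le\Lambda'(r)$.

\emph{Step 1: what the dissipation controls.} We have $\hat\rho_r=\rho_r(x)\int_0^1e^{-b\ell}db$ and $w=\rho_r(x)\int_0^1b(1-b)e^{-b\ell}db$. Hence
\begin{equation}\label{eq:weights}
\hat\rho_r\asymp\frac{\rho_r(x)}{1+\ell},\qquad w\asymp\frac{\rho_r(x)}{(1+\ell)^2}\qquad\text{on }\{\ell\ge0\}.
\end{equation}
Put $\varphi_0=F\sqrt w$, which is antisymmetric. By \eqref{eq:weights} and symmetry,
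\begin{equation}\label{eq:split}
\Lambda(r)\lesssim\iint\varphi_0^2\,(1+\ell_+).
\end{equation}
The definition of $w$ gives $w\le\hat\rho_r$ and $|\nabla\log w|\le|\nabla\ell|$. Therefore $\iint|\nabla\varphi_0|^2\le E$, and Lemma \ref{lem:two}(1) yields
\begin{equation}\label{eq:step1}
\iint\varphi_0^2\le2\Lambda'(r).
\end{equation}
It remains to control the factor $\ell_+$ in \eqref{eq:split}.

\emph{Step 2: a defect function.} For fixed $x$, the function $\lambda(q)=\log P_r(\rho^q)(x)$ is convex in $q$, and $\lambda(1)=u(x)$. Put
\[
p=1-\gamma/2\in(\tfrac12,1),\qquad\tilde u=\lambda(p)/p,\qquad\delta=u-\tilde u .
\]
Jensen's inequality gives $\delta\ge0$. On $X\times X$ we always evaluate $\delta$ at $x$. Since $r\ge1$, the Harnack inequality \eqref{eq:harnack} gives
\begin{equation}\label{eq:H}
\ell-\delta=\tilde u(x)-u(y)\le d(x,y)^2/(2\gamma).
\end{equation}
Next apply \eqref{eq:revLS} to $\rho^p$, and use $\lambda'(p)\le(\lambda(1)-\lambda(p))/(1-p)$. We get
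\[
p^2|\nabla\tilde u|^2\le p\lambda'(p)-\lambda(p)\le\frac{p\lambda(1)-\lambda(p)}{1-p}=\frac{2p\delta}\gamma ,
\]
and so
\begin{equation}\label{eq:gradu}
\gamma|\nabla\tilde u|^2\le4\delta .
\end{equation}
We estimate separately the two terms of $\ell_+=(\delta\wedge\ell_+)+(\ell-\delta)_+$.

\emph{Step 3: the term $\delta\wedge\ell_+$.} For $0<b<\frac12$, let $q=1-b\gamma$ and $a=(1-b)/q$. Then $a\in(\frac12,1)$ and $(1-a)(1-b)=e^{-s}ab$. So Proposition \ref{prop:mono} gives monotonicity for $g=\rho^q$ and $h=\rho$. At time $0$, the weight $\Theta$ is $\rho(x)^{1-b}\rho(y)^b$. At time $r$, it is $e^{a\lambda(q)}\rho_r(y)^b$.

Since $q=(1-2b)+2bp$, convexity gives $\lambda(q)\le qu-2bp\delta$. Hence $a\lambda(q)\le(1-b)u-b\delta/2$, and we conclude that
\[
\iint(\bn P_2f)^2\rho(x)^{1-b}\rho(y)^b\le\iint F^2\rho_r(x)^{1-b}\rho_r(y)^b\,e^{-b\delta/2}.
\]
For $\frac12\le b<1$, the same inequality holds without the last factor, by the choice $g=\rho$ and $a=1-b$. Integrating over $b$,
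\[
\Lambda(r)-\Lambda(0)\ge\iint F^2\rho_r(x)\int_0^{1/2}e^{-b\ell}\big(1-e^{-b\delta/2}\big)\,db .
\]
Keep only the region where $\ell\ge0$ and $b\le\frac1{2(1+\ell)}$. There $e^{-b\ell}\ge e^{-1/2}$ and $1-e^{-b\delta/2}\ge b(\delta\wedge\ell)/4$. So the inner integral is $\gtrsim(\delta\wedge\ell)/(1+\ell)^2$, and \eqref{eq:weights} gives
\begin{equation}\label{eq:step3}
\iint\varphi_0^2\,(\delta\wedge\ell_+)\lesssim\Lambda(r)-\Lambda(0).
\end{equation}

\emph{Step 4: the term $(\ell-\delta)_+$.} Choose a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and satisfies $|\chi'|\le2$. Put $\varphi=\varphi_0\,\chi(\ell-\delta)$. Then
\[
|\nabla\varphi|^2\le2|\nabla\varphi_0|^2+8\varphi_0^2\big(|\nabla\tilde u(x)|^2+|\nabla u(y)|^2\big)1_{\{\ell\ge\delta\}} .
\]
On $\{\ell\ge\delta\}$ we have $\delta=\delta\wedge\ell_+$. Also $\iint\varphi_0^2|\nabla u(y)|^2\le E$. Hence \eqref{eq:gradu} gives
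\[
\gamma\iint|\nabla\varphi|^2\le10\gamma E+32\iint\varphi_0^2\,(\delta\wedge\ell_+).
\]
Pointwise, $\varphi_0^2(\ell-\delta)_+\le\varphi_0^2+(\ell-\delta)\varphi^2$. By \eqref{eq:H}, Lemma \ref{lem:two}(2) applies to the last term. Together with \eqref{eq:step1} and \eqref{eq:step3}, it gives
\[
\iint\varphi_0^2\,(\ell-\delta)_+\lesssim\Lambda'(r)+\Lambda(r)-\Lambda(0).
\]
Returning to \eqref{eq:split}, we have shown that
\[
\Lambda(r)\lesssim\Lambda'(r)+\Lambda(r)-\Lambda(0)\qquad\text{for all }r\in[1,2].
\]
Integrate over $[1,2]$ and use that $\Lambda$ is nondecreasing. The result is $\Lambda(0)\lesssim\Lambda(2)-\Lambda(0)$, which is \eqref{eq:goal}.

\emph{Step 5: finite diameter.} Rescale so that $D=1$. Take $p=\frac12$ and $t=1$ in \eqref{eq:harnack} and integrate in $y$. This gives $\|P_1\|^2_{L^2\to L^\infty}\le e^{1/2}$, and so $\|P_2\|_{L^1\to L^\infty}\le e^{1/2}$ by duality. By \eqref{eq:revP}, $\Lip(P_2k)\le\frac12\|k\|_\infty$. If $k$ has mean zero, then $P_2k$ vanishes somewhere, so also $\|P_2k\|_\infty\le\frac12\|k\|_\infty$. Therefore
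\[
\|P_tk\|_\infty+\Lip(P_tk)\lesssim2^{-t/2}\|k\|_{L^1}\qquad\text{for }t\ge4\text{ and }\textstyle\int k\,d\pi=0 .
\]
In particular $\lambda_1\gtrsim1$. Normalize $\int\rho\,d\pi=1$ and $\int f\,d\pi=0$. Once $t$ exceeds a universal constant, $P_t\rho\ge\frac12$, and hence
\[
A_s(P_t\rho,f)\ge\frac12\int f(f-P_sf)\,d\pi\gtrsim(1\wedge s)\|f\|_{L^2}^2 .
\]
On the other hand, Lemma \ref{lem:metric}(1) gives $A_s(\rho,P_tf)\lesssim(1\wedge s)2^{-t}\|f\|_{L^2}^2$. The claim follows for $t\ge C_0$.
\end{proof}

\section{Recovering the curvature of the diffusion}\label{sec:converse}

We now use the index $\alpha$ for objects attached to $-(-L)^\alpha$.

\begin{thm}\label{thm:converse}
The following are equivalent.
\begin{enumerate}
\item $\Ric_V\ge0$.
\item For every $\alpha\in(0,1)$, statement \textup{(1)} of Proposition \ref{prop:evi} holds for $Q^\alpha_t$ and $\W_\alpha$ with $\kappa=0$.
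\item Along some sequence $\alpha\uparrow1$, every $Q_t^\alpha$ is $1$-Lipschitz for $\W_\alpha$ on the measures of finite entropy.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:main} gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is the contraction property of EVI flows \cite{DS}. Assume (3). Let $f\in C_c^\infty$, and let $\rho$ be a smooth positive probability density that is constant outside a compact set.

\emph{Step 1: contraction implies \eqref{eq:GE}.} Fix $\alpha$ in the sequence. For $N>0$ put
\[
v=1_{\{\eta\le N\}}\bn Q_tf,\qquad h(x)=-\int v\hat\rho\,\eta\,d\pi(y).
\]
Then $h$ is bounded, and $\int gh\,d\pi=\langle v,\bn g\rangle_\rho$ for all bounded $g$. The curve $r\mapsto\rho+\varepsilon rh$, with flux $\varepsilon v\hat\rho J$, shows that $\W(\rho,\rho+\varepsilon h)\le(\varepsilon+o(\varepsilon))\|v\|_\rho$. Let $(\mu_r^\varepsilon)$ be a geodesic from $Q_t\rho$ to $Q_t(\rho+\varepsilon h)$. By (3),
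\[
\varepsilon\|v\|_\rho^2=\int f\,d(\mu_1^\varepsilon-\mu_0^\varepsilon)\le(\varepsilon+o(\varepsilon))\|v\|_\rho\,\sup_rA(\mu_r^\varepsilon,f)^{1/2}.
\]
As $\varepsilon\to0$, we have $\mu^\varepsilon_r\to Q_t\rho$ narrowly, uniformly in $r$. Upper semicontinuity gives $\|v\|_\rho^2\le A(Q_t\rho,f)$. Letting $N\to\infty$, we get $A(\rho,Q_tf)\le A(Q_t\rho,f)$.

\emph{Step 2: the limit $\alpha\uparrow1$.} Put $k=\sqrt\rho$ and $g_\alpha=Q_t^\alpha f$. The logarithmic mean lies between the geometric and arithmetic means, so Step 1 gives
\begin{align*}
\mathcal E_\alpha(kg_\alpha,kg_\alpha)+\int kg_\alpha^2\,G_\alpha k\,d\pi&=\frac12\iint(\bn g_\alpha)^2k(x)k(y)\,\eta_\alpha\,d\pi\,d\pi\\
&\le\int\Big(\frac12G_\alpha(f^2)-fG_\alpha f\Big)Q_t^\alpha\rho\,d\pi .
\end{align*}
By the spectral theorem, $G_\alpha\to L$ on the domain of $L$, and $Q_t^\alpha\to P_t$ strongly in $L^2$. It also gives $\liminf\mathcal E_\alpha(kg_\alpha,kg_\alpha)\ge\int|\nabla(kP_tf)|^2d\pi$. The functions $g_\alpha$ are uniformly bounded. Passing to the limit and integrating by parts, we obtain
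\[
\int|\nabla P_tf|^2\rho\,d\pi\le\int P_t|\nabla f|^2\,\rho\,d\pi .
\]
Since $\rho$ is arbitrary, $|\nabla P_tf|^2\le P_t|\nabla f|^2$. This estimate is equivalent to $\Ric_V\ge0$ \cite{BGL,RS}.
\end{proof}

The positivity in Theorem \ref{thm:main} cannot be obtained from the $\Gamma_2$-calculus of $G$, as the following example shows.

\begin{example}\label{ex:OU}
Let $L=\partial_x^2-x\partial_x$ on $\R$, and let $G=-(-L)^\alpha$. Theorem \ref{thm:main} gives $\GE(\kappa)$ with $\kappa>0$. Put $\Gamma_Gf(x)=\frac12\int(\bn f)^2\eta\,d\pi(y)$. With the arithmetic mean in place of $\theta$, the estimate \eqref{eq:GE} becomes $\Gamma_G(Q_tf)\le e^{-2\kappa t}Q_t\Gamma_Gf$. We show that this fails for every $\kappa>0$. By the usual interpolation, it would imply
\begin{equation}\label{eq:locP}
Q_t(f^2)-(Q_tf)^2\le\kappa^{-1}\|\Gamma_Gf\|_\infty\qquad(t>0,\ f\in C_c^\infty).
\end{equation}

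Let $g=\log(1+x^2)$ and $f_R=\chi(g/R)$, where $\chi\in C_c^\infty(\R)$ is strictly decreasing on $[0,1]$. Since $|g'|\le1$ and $|Lg|\le4$, It\^o's formula gives
\[
\|\Gamma_Gf_R\|_\infty\le C\int\min\{1,(s+s^2)/R^2\}\,\nu(ds)\to0\qquad(R\to\infty).
\]
Now start the $L$-diffusion $Z$ at a point $x_R$ with $g(x_R)=R$. By Mehler's formula, $g(Z_{R\tau})/R\to(1-2\tau)_+$ in probability. The stable subordinator at time $R^\alpha$ has the law of $RS$, where $S$ has law $m_1$. So at $x_R$, with $t=R^\alpha$, the left side of \eqref{eq:locP} tends to the variance of $\chi((1-2S)_+)$. This variance is positive, a contradiction.
\end{example}

\section{Semiconvexity on compact spaces}\label{sec:compact}

\begin{thm}\label{thm:compact}
Let $V$ be any smooth potential. Suppose either that
\begin{enumerate}
\item $X$ is compact and $\eta$ is fractional, or that
\item $X=\T^n$ and $\eta$ is stable-like.
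\end{enumerate}
Then $\GE(\kappa)$, and hence all the conclusions of Proposition \ref{prop:evi}, hold for some $\kappa\in\R$.
\end{thm}

The nonlocal Fokker--Planck equation of \cite[Section 6]{War} is case (2) with $\mathsf a(x,y)$ proportional to $e^{V(x)}+e^{V(y)}$. In this section, constants may depend on $X$, $V$ and $\eta$.

It suffices to prove \eqref{eq:GE} for smooth $f$ and smooth $\rho>0$. Indeed, for any nonzero $\rho\in L^1_+$, the function $Q_t\rho$ is continuous and positive. So the right side of \eqref{eq:GE} is finite only if $\mathcal E(f,f)<\infty$. In that case, approximate $f$ in the form norm and $\rho$ in $L^1$. The right side converges, and Fatou's lemma applies on the left.

\begin{proof}[Proof in case \textup{(1)}]
Choose $K<0$ with $\Ric_V\ge K$, and put $\varepsilon_s=e^{|K|s}-1$. By \eqref{eq:diss}, $\Lambda_s'\ge-\varepsilon_sE_s$.

We compute $\Lambda_s'$ in a second way. With $\mathbf L=L_x+L_y$, we have
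\[
\partial_rF=-\mathbf LF,\qquad\partial_r\hat\rho_r=\mathbf L\hat\rho_r+w|\nabla\ell|^2,\qquad\mathbf Lp_s=2\partial_sp_s .
\]
Moving $\mathbf L$ from $\hat\rho_r$ onto $F^2p_s$ gives
\[
\Lambda_s'=E_s+\iint\hat\rho_r\big(4F\langle\nabla F,\nabla\log p_s\rangle+2F^2\partial_s\log p_s\big)dJ_s\ \ge\ \tfrac12E_s-Z_s,
\]
where $Z_s=\iint\hat\rho_rF^2\big(4|\nabla\log p_s|^2+2|\partial_s\log p_s|\big)dJ_s$. Eliminating $E_s$ between the two bounds, we find
\[
\Lambda_s'\ge-\frac{2\varepsilon_s}{1+2\varepsilon_s}Z_s\ge-C(1\wedge s)Z_s .
\]

On a closed weighted manifold, the Li--Yau inequality and the Gaussian bounds for $p_s$ and $\partial_sp_s$ \cite{LY,BQ,Da} state that, for $s\le1$,
\begin{gather*}
|\nabla_x\log p_s|^2\le2\partial_s\log p_s+C/s,\\
p_s+s|\partial_sp_s|\le Cs^{-n/2}e^{-d^2/(5s)},\qquad p_s\ge C^{-1}s^{-n/2}e^{-d^2/(3s)} .
\end{gather*}
For $s\ge1$, the kernel $p_s$ is bounded below and has bounded derivatives, uniformly in $s$. Hence, for all $s>0$,
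\[
(1\wedge s)\big(|\nabla\log p_s|^2+|\partial_s\log p_s|\big)p_s\le Cp_{2s},\qquad\text{and so}\qquad\Lambda_s'\ge-C\Lambda_{2s}.
\]
Now $\int\Lambda_{2s}\,\nu(ds)=2^\alpha\int\Lambda_s\,\nu(ds)$, and this integral is bounded in $r$ by Lemma \ref{lem:metric}(1). Gronwall's lemma gives $A(\rho,P_tf)\le e^{Ct}A(P_t\rho,f)$.

For $t\ge1$ and $\int\rho\,d\pi=1$, the same uniform bounds on $p_t$ and the spectral gap give
\[
A(\rho,P_tf)\le C\operatorname{Var}_\pi f\le C'A(P_t\rho,f).
\]
Thus \eqref{eq:avg} applies with $c(\tau)=1+C(1\wedge\tau)$. Since $1\wedge\tau$ is subadditive, $\int(1\wedge\tau)\,m_t(d\tau)\le t\int(1\wedge s)\,\nu(ds)$. This proves \eqref{eq:GE}.
\end{proof}

\begin{proof}[Proof in case \textup{(2)}]
Fix smooth $f$ and $\rho>0$ with $\int\rho\,d\pi=1$, and write $A=A(\rho,f)$. Let $A'[h]$ be the derivative of $A(\cdot,f)$ at $\rho$ in the direction $h$. Concavity and homogeneity give $A'[\rho]=A$, and $A'[h]\ge A(h,f)$ for $h\ge0$. By differentiating $r\mapsto A(Q_r\rho,Q_{t-r}f)$, we see that it suffices to prove
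\begin{equation}\label{eq:B}
A'[G^*\rho]-2\langle\bn f,\bn Gf\rangle_\rho\ge-CA,
\end{equation}
with $C$ independent of $\rho$ and $f$. Here $G^*=G$ is the adjoint in $L^2(\pi)$. We split $G$ into two non-symmetric parts and prove \eqref{eq:B} for each.

\emph{Step 1: writing small jumps as diffeomorphisms.} On $\R^n$, let $\mathsf n(dz)=|z|^{-n-\beta}dz$ and $c(x,z)=\mathsf a(x,x+z)e^{-V(x+z)}$. Then
\[
Gf(x)=\mathrm{p.v.}\!\int\big(f(x+z)-f(x)\big)c(x,z)\,\mathsf n(dz).
\]
Put $\bar c(x,z)=\beta\int_1^\infty c(x,\tau z)\tau^{-1-\beta}d\tau$ and $\omega=\bar c(x,z)^{-1/\beta}z$. For $z=Re$ with $|e|=1$, this means
\begin{equation}\label{eq:ray}
|\omega|^{-\beta}=\beta\int_R^\infty c(x,\tau e)\tau^{-1-\beta}d\tau .
\end{equation}
So $z\mapsto\omega$ is a bijection of each ray, and it carries $c(x,\cdot)\mathsf n$ to $\mathsf n$. Let $z(x,\omega)$ be its inverse, and put $\Phi_\omega(x)=x+z(x,\omega)$.

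The function $c(x,z)-c(x,0)$ and its $x$-gradient are $O(|z|^{\beta/2})$ on $\R^n$. The same therefore holds for $\bar c(x,z)-c(x,0)$. Differentiating \eqref{eq:ray} at fixed $\omega$ gives $\nabla_xR=R\nabla_x\bar c/(\beta c)$. Consequently
\begin{equation}\label{eq:Phi}
\Phi_\omega(x)=x+c(x,0)^{1/\beta}\omega+O(|\omega|^{1+\beta/2})\qquad\text{in }C^1(\T^n).
\end{equation}
Since $\beta<2$, the error term is $\mathsf n$-integrable near $0$. For the same reason, the principal values in $z$ and in $\omega$ agree.

Choose a smooth radial cutoff $0\le\chi\le1$, equal to $1$ near $0$, with support so small that $\Phi_\omega$ is a diffeomorphism there. Then $G=G_0+G_1$, where
\[
G_0f=\mathrm{p.v.}\!\int\chi(\omega)(f\circ\Phi_\omega-f)\,\mathsf n(d\omega),\qquad G_1f=Nf-n_1f .
\]
Here $Nf=\int(1-\chi)f\circ\Phi_\omega\,d\mathsf n$, and $n_1=\int(1-\chi)\,d\mathsf n$ is a constant.

\emph{Step 2: small jumps.} Let $j_\omega$ be the Jacobian of $\Phi_\omega$ with respect to $\pi$, and let $\rho_\omega=(\rho/j_\omega)\circ\Phi_\omega^{-1}$. Then $G_0^*\rho=\mathrm{p.v.}\int\chi(\rho_\omega-\rho)\,d\mathsf n$. After pairing $\omega$ with $-\omega$, \eqref{eq:Phi} shows that this integral converges uniformly, and that the one for $G_0f$ converges in $C^1$.

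Put $F=\bn f$ and $F_\omega=\bn(f\circ\Phi_\omega)$. A change of variables gives
\[
A(\rho_\omega,f)=\frac12\iint\psi_\omega F_\omega^2\hat\rho\,dJ,\qquad\psi_\omega=\frac{\theta\big(\rho(x)j_\omega(y),\rho(y)j_\omega(x)\big)}{\theta(\rho(x),\rho(y))}\cdot\frac{\eta(\Phi_\omega x,\Phi_\omega y)}{\eta(x,y)} .
\]
Therefore
\[
A'[\rho_\omega-\rho]-2\langle F,F_\omega-F\rangle_\rho\ge\frac12\iint\big(\psi_\omega F_\omega^2-2FF_\omega+F^2\big)\hat\rho\,dJ\ge\frac12\iint\big(1-\psi_\omega^{-1}\big)F^2\hat\rho\,dJ .
\]

We now expand $\psi_\omega$. The function $(a,b)\mapsto\log\theta(e^a,e^b)$ has bounded first and second derivatives. The derivatives of order $i\le2$ of $\log\sum_j|z+j|^{-n-\beta}$, $i\geq1$, are $O(d(z,0)^{-i})$. Moreover, since \eqref{eq:Phi} holds in $C^1$, its two non-identity terms contribute $O(d(x,y)|\omega|)$ and $O(d(x,y)|\omega|^{1+\beta/2})$ to $\Phi_\omega y-\Phi_\omega x$. Taylor's formula therefore gives
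\[
\psi_\omega^{-1}=1+\langle\xi(x,y),\omega\rangle+O(|\omega|^{1+\beta/2}),
\]
where $\xi$ and the implied constant are bounded independently of $x$, $y$ and $\rho$. The linear terms for $\omega$ and $-\omega$ cancel. Integrating against $\chi\,d\mathsf n$ proves \eqref{eq:B} for $G_0$.

\emph{Step 3: large jumps.} Return to the variable $z$ and periodize. We get $Nf(x)=\int_{\T^n}f(x+z)N(x,z)\,dz$, where $N(x,z)$ lies between two positive constants and is Lipschitz in $x$, uniformly in $z$. In particular $N^*\rho\ge C^{-1}$. Since $\int N(x,z)\,dz=n_1$ does not depend on $x$,
\[
|\bn Nf(x,y)|^2\le C\|f(\cdot+y-x)-f\|_{L^2}^2+C\,d(x,y)^2\operatorname{Var}_\pi f .
\]
The integral of the right side against $\eta\,d\pi(y)$ is at most $CA(1,f)$, uniformly in $x$. Hence $A(\rho,Nf)\le CA(1,f)\le C'A(N^*\rho,f)$. For $G_1$, the left side of \eqref{eq:B} is thus at least
\[
A(N^*\rho,f)+n_1A-2\sqrt{C'A\cdot A(N^*\rho,f)}\ \ge\ -C'A .\qedhere
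\]
\end{proof}

\appendix

\section{Estimates for the metric}\label{app:metric}

\begin{proof}[Proof of Lemma \ref{lem:metric}]
(1) The bound $A_s\le2\|f\|_\infty^2$ is immediate. For the other bound we use the decomposition of Lyons and Zheng \cite{LZ}. By approximation, let $f\in C_c^\infty$ with $\Lip(f)=1$. Let $Z$ be the stationary $L$-diffusion, and put
\[
Y=f(Z_s)-f(Z_0)-\int_0^sLf(Z_\tau)\,d\tau .
\]
Let $\check Y$ be the same functional of the reversed path. Then $f(Z_s)-f(Z_0)=\frac12(Y-\check Y)$, so reversibility gives $2A_s(\mu,f)\le\mathbb E[\hat\rho(Z_0,Z_s)Y^2]$.

Given $Z_0$, the variable $Y$ is the endpoint of a martingale with quadratic variation at most $2s$. Hence $\mathbb E[e^{Y^2/(8s)}\mid Z_0]\le\sqrt2$. For $a,b,z\ge0$, we have
\[
z\,\theta(a,b)\le ae^z+b .
\]
To see this, bound $\theta(a,b)$ by $\theta(a,ae^z)$ if $b\le ae^z$, and by $\theta(be^{-z},b)$ otherwise. Taking $z=Y^2/(8s)$, $a=\rho(Z_0)$ and $b=\rho(Z_s)$, we get $2A_s\le8s(\sqrt2+1)\le20s$. Boundedness of $A(\cdot,f)$ follows for subordinated kernels. For stable-like kernels it follows from $\sup_x\int d(x,y)^2\eta\,d\pi(y)<\infty$.

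For semicontinuity, let $\mu^1=(\bn f)^2p_s\,\mu\otimes\pi$, and let $\mu^2$ be its image under the exchange of $x$ and $y$. By Scheff\'e's lemma, these finite measures depend narrowly continuously on $\mu$. The singular part of $\mu$ contributes to $\mu^1$ and $\mu^2$ on disjoint sets, and $\theta(r,0)=0$. So, for any dominating measure $\lambda$,
\[
2A_s(\mu,f)=\mu^1(X\times X)-\iint\vartheta\Big(\frac{d\mu^1}{d\lambda},\frac{d\mu^2}{d\lambda}\Big)d\lambda,\qquad\vartheta(a,b)=\frac{a+b}2-\theta(a,b).
\]
The function $\vartheta$ is nonnegative, convex and $1$-homogeneous. By Reshetnyak's theorem, the last integral is lower semicontinuous. Thus $A_s(\cdot,f)$ is upper semicontinuous, and so is $A(\cdot,f)$, by Fatou's lemma and the bounds above. For a stable-like kernel, argue in the same way with $\eta\wedge N$ in place of $p_s$. The resulting functions converge to $A(\cdot,f)$ uniformly as $N\to\infty$.

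(2) Given the curve, let $\mathsf H$ be the Hilbert space with squared norm $\int_0^1\|v_r\|^2_{\mu_r}dr$. Any $f\in\Lip_b$ is the pointwise limit of functions $f_j\in C_c^\infty$ that are bounded in $\Lip_b$. By (1), the sequence $\bn f_j$ is bounded in $\mathsf H$, so it converges weakly to $\bn f$. This extends \eqref{eq:CE}. The stated inequality then follows from Cauchy--Schwarz, and the converse follows from the Riesz representation theorem in $\mathsf H$.

(3) A curve of action at most $a^2$ satisfies
\[
\Big|\int f\,d(\mu_r-\mu_{r'})\Big|\le a\,|r-r'|^{1/2}\sup_\mu A(\mu,f)^{1/2}.
\]
This gives the comparison with the bounded-Lipschitz distance, and equicontinuity in that distance. Fix $o\in X$ and take $f=1\wedge(d(o,\cdot)/R)$. By (1), the supremum tends to $0$ as $R\to\infty$. Hence a family of such curves with tight initial points is tight uniformly in $r$.

By the Arzel\`a--Ascoli theorem, a subsequence converges narrowly at every $r$. The inequality in (2) passes to the limit, by (1) and Fatou's lemma. This proves lower semicontinuity and the existence of minimizers. The triangle inequality and the constant speed of minimizers follow from concatenation and arc-length reparametrization, exactly as in \cite[Section 4]{Er}; those arguments do not depend on the kernel. Finally, a $\W$-Cauchy sequence converges narrowly, and then in $\W$ by lower semicontinuity.
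\end{proof}

\section{Deferred proof of the evolution variational inequality}\label{app:evi}

\begin{proof}[Proof of Proposition \ref{prop:evi}]
Put $a=\W(\sigma,\mu)$ and $e_t=\int_0^1e^{-2\kappa rt}dr=1-\kappa t+O(t^2)$. Steps 1--3 prove that
\begin{equation}\label{eq:int}
\W^2(\sigma,Q_t\mu)+2t\big(\Ent(Q_t\mu)-\Ent(\sigma)\big)\le e_t\,a^2 ,
\end{equation}
and Step 4 deduces the four assertions.

\emph{Step 1: regularization.} Let $R_\tau=P_\tau$ under the first hypothesis of the proposition, and $R_\tau=Q_\tau$ under the second. In both cases $R_\tau$ commutes with $Q_t$ and maps $L^\infty$ boundedly into $\Lip_b$. Also, $Q_t$ preserves $\Lip_b$.

For small $\varepsilon>0$, put $S=\varepsilon^{-1}\int_\varepsilon^{2\varepsilon}R_\tau\,d\tau$. By duality, $R_\varepsilon$ is bounded from measures with the bounded-Lipschitz norm into $L^1$. Averaging in time maps $L^1$ boundedly into the domain of the generator of $R$, and hence into that of $G$. So $S$ and $GS$ are both bounded from the bounded-Lipschitz norm into $L^1$. Now use Corollary \ref{cor:zero} or $\GE(\kappa)$, together with \eqref{eq:avg} and the monotonicity of $A$. For all $\mu'\in\mathcal P(X)$ and all bounded $g$, we get
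\begin{equation}\label{eq:S}
A(\mu',Sg)\le e^{4|\kappa|\varepsilon}A(S\mu',g).
\end{equation}

Take a constant-speed geodesic from $\sigma$ to $\mu$, and extend it constantly to all times. Mollify it in time at scale $\varepsilon$, and reparametrize $[-\varepsilon,1+\varepsilon]$ affinely to $[0,1]$. Call the result $\bar\mu_r$, and put $\rho_r=\varepsilon+(1-\varepsilon)S\bar\mu_r$. Then $r\mapsto\rho_r$ and $r\mapsto G\rho_r$ are $C^1$ in $L^1$. The endpoints are $\varepsilon+(1-\varepsilon)S\sigma$ and $\varepsilon+(1-\varepsilon)S\mu$. Test \eqref{eq:CE} with $Sg$, and use \eqref{eq:S} and the concavity of $A$. This gives
\begin{equation}\label{eq:speed}
\Big|\int g\,\partial_r\rho_r\,d\pi\Big|\le a_\varepsilon A(\rho_r,g)^{1/2}\quad\text{for all bounded }g,\qquad a_\varepsilon=(1+2\varepsilon)e^{2|\kappa|\varepsilon}a .
\end{equation}

\emph{Step 2: the deformed curve.} Put $k_r=Q_{rt}\rho_r\ge\varepsilon$. In $L^1$ we have $\partial_rk_r=Q_{rt}\partial_r\rho_r+tGk_r$. Let $\mathsf H$ be the Hilbert space with squared norm $\|v\|^2=\int_0^1\|v_r\|_{k_r}^2dr$. By \eqref{eq:speed} and $\GE(\kappa)$,
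\[
\Big|\int g\,Q_{rt}\partial_r\rho_r\,d\pi\Big|\le a_\varepsilon e^{-\kappa rt}A(k_r,g)^{1/2}.
\]
So the Riesz theorem provides $v\in\mathsf H$ with $\|v\|^2\le e_ta_\varepsilon^2$ and
\[
\int_0^1\!\!\int g_r\,Q_{rt}\partial_r\rho_r\,d\pi\,dr=\langle v,\bn g\rangle
\]
for every bounded Borel $g$ on $[0,1]\times X$ with $\bn g\in\mathsf H$.

We also use the identity $\int g\,Gk_r\,d\pi=-\frac12\iint\bn g\,\bn k_r\,dJ$. It holds when $g$ lies in $\Lip_b$ or is a bounded Lipschitz function of $k_r$, provided the integrand is nonnegative or integrable. For subordinated kernels it follows from Phillips' formula and Fubini's theorem. For stable-like kernels it holds because $k_r$ is smooth.

\emph{Step 3: the entropy along the curve.} Put $z=\bn\log k_r$ and $z_N=\bn\log(k_r\wedge N)$ for $N\ge1$. Then $z_N^2\le zz_N$, and $zz_N\uparrow z^2$. Let $h_N(y)=\int_1^y\log(y'\wedge N)\,dy'$, so that $0\le h_N(y)\uparrow y\log y-y+1$. The identity above shows that
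\[
\langle z,z_N\rangle=-\int_0^1\!\!\int h_N'(k_r)\,Gk_r\,d\pi\,dr<\infty .
\]
In particular $z_N\in\mathsf H$. Since $h_N'$ is bounded and continuous on $[\varepsilon,\infty)$, the chain rule gives
\[
\int h_N(k_1)\,d\pi-\int h_N(k_0)\,d\pi=\langle v,z_N\rangle-t\langle z,z_N\rangle .
\]
Thus $t\langle z,z_N\rangle\le\Ent(k_0)+\|v\|\langle z,z_N\rangle^{1/2}$, where $\Ent(k_0)\le\Ent(\sigma)$ by Jensen's inequality. Letting $N\to\infty$, we find that $z\in\mathsf H$ and
\[
\Ent(k_1)-\Ent(k_0)=\langle v-tz,z\rangle .
\]
By Step 2, $v-tz$ is a velocity of $(k_r)$. Therefore
\[
\W^2(k_0,k_1)+2t\big(\Ent(k_1)-\Ent(k_0)\big)\le\|v-tz\|^2+2t\langle v-tz,z\rangle=\|v\|^2-t^2\|z\|^2\le e_ta_\varepsilon^2 .
\]
As $\varepsilon\to0$, we have $k_0\to\sigma$ and $k_1\to Q_t\mu$ narrowly. Lower semicontinuity of $\W$ and $\Ent$ gives \eqref{eq:int}.

\emph{Step 4: the four assertions.} For (1), apply \eqref{eq:int} to $Q_t\mu$ over a time $h$, divide by $2h$, and let $h\downarrow0$, using lower semicontinuity of $\Ent$. The choice $\mu=\sigma$ in \eqref{eq:int} gives $\W^2(\sigma,Q_t\sigma)\le2t\Ent(\sigma)$.

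For (2), we may assume $\Ent(\mu)<\infty$. Apply \eqref{eq:int} to the pairs $(\sigma,\mu_r)$ and $(\mu,\mu_r)$, and add the results with weights $1-r$ and $r$. The triangle inequality gives
\[
(1-r)\W^2(\sigma,Q_t\mu_r)+r\W^2(\mu,Q_t\mu_r)\ge r(1-r)a^2 .
\]
Hence
\[
2t\big(\Ent(Q_t\mu_r)-(1-r)\Ent(\sigma)-r\Ent(\mu)\big)\le(e_t-1)r(1-r)a^2 .
\]
Divide by $2t$ and let $t\downarrow0$.

For (3), take a geodesic $(\mu_r)$ and use the test functions $Q_tg_i$ in Lemma \ref{lem:metric}(2). By $\GE(\kappa)$ and the monotonicity of $A$, the curve $(Q_t\mu_r)$ satisfies the criterion of that lemma with $e^{-\kappa t}a$ in place of $a$.

For (4), first suppose that $\mu=\rho\pi$ with $\rho$ bounded. Then $\mathcal E(\rho,\rho)\le\|\rho\|_\infty\I(\mu)<\infty$. For $g\in\Lip_b$, Cauchy--Schwarz and $\GE(\kappa)$ give
\[
\Big|\frac d{d\tau}\int g\,Q_\tau\rho\,d\pi\Big|=|\mathcal E(\rho,Q_\tau g)|\le\sqrt{\I(\mu)}\,e^{-\kappa\tau}A(Q_\tau\rho,g)^{1/2}.
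\]
By Lemma \ref{lem:metric}(2), $\W(\mu,Q_t\mu)\le te^{|\kappa|t}\sqrt{\I(\mu)}$. This bound extends to unbounded $\rho$: apply it to the normalization of $\rho\wedge N$, and use $\I(\rho\wedge N)\le\I(\rho)$ and the lower semicontinuity of $\W$. It follows that
\[
\W^2(\sigma,Q_t\mu)\ge a^2-2ate^{|\kappa|t}\sqrt{\I(\mu)} .
\]
Insert this in \eqref{eq:int}, divide by $2t$, and let $t\downarrow0$.
\end{proof}

\end{document}
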